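# Periodic motions of a semilinear beam which never change sign at a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the hinged beam $u_{tt}+u_{xxxx}+g(u)=0$ with $g$ odd and nondecreasing. For the string with the same force, and for the linear beam, the displacement of a point cannot stay positive longer than a fixed time. Haraux asked in 1985 whether a point of the semilinear beam can stay positive on an arbitrarily long, possibly unbounded, time interval. We show that it can stay positive forever. For every large odd $p$ there is a small $m>0$ such that, for $g(u)=mu+u^p$, some smooth time-periodic solution is strictly positive at a point $x_0$ at all times. As $p\to\infty$, the iterated means of the normalized force converge to those of a periodic train of impulses. This reduces the problem to eight scalar equations, which have a suitable asymmetric solution.

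**Contents**

§0. Introduction
§1. Notation, Definitions and Preliminaries
§2. Means of the restoring force
§3. Choice of the frequency
§4. The contact equations
§5. Periodic solutions of constant sign at a point
§6. Applications
§7. Open questions
References

## §0. Introduction

The aim of this paper is to answer a question of Haraux on the sign of the solutions of

$$
u_{tt}+u_{xxxx}+g(u)=0\ \text{ on }\mathbb R\times(0,\pi),\qquad u=u_{xx}=0\ \text{ for }x=0,\pi, \tag{0.1}
$$

where $g$ is odd and nondecreasing. Such a force always points towards the rest position, so one expects every moving point of the beam to cross that position again and again. We show that this fails for a polynomial $g$ with $g'>0$: there is a smooth time-periodic solution with

$$u(t,x_0)>0\qquad\text{for all }t\in\mathbb R .$$

We first recall how the question arose.

For $g(u)=mu$, $m\ge0$, the function $u(\cdot,x_0)$ is a sum of periodic functions of mean zero, with periods $h_k=2\pi(k^4+m)^{-1/2}$. The sliding mean over a window of length $h_k$ removes the $k$-th term. Since $\sum h_k<\infty$, the product of all these means is an average over a bounded interval, and it annihilates $u(\cdot,x_0)$. So this function cannot stay positive for long. The bound by the sum of the periods is due to Haraux and Komornik [12], 1985.

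Cazenave and Haraux [5], [6] treated the semilinear string $u_{tt}-u_{xx}+g(t,u)=0$ of length $\ell$, with $g$ odd and nondecreasing in $u$. At each point the displacement either vanishes identically or takes both signs on every time interval of length $2\ell$. Haraux [9], 2015, obtained a uniform bound for the linear beam with a nonnegative potential depending on $x$. The present state of the linear theory is surveyed in [11].

The semilinear beam is Problem 2.2 in Haraux's list [10], where it is dated 1985. The question is whether a solution can remain positive at a point on an arbitrarily long, possibly unbounded, time interval. (The statement in [10] prints "nonincreasing". With that sign, $g(u)=-u$ and $u=\sin x$ give a trivial example. We take the restoring sign of the string theorem which the problem is meant to extend.) We know of no earlier answer, even for arbitrarily long bounded intervals.

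Our limit passage in §2 is phrased in the language of mean classes of Basit and Günzler [3]. They handle an object which is too rough for a given function class by asking only that its iterated means lie in the class. They return to the object itself through the splitting $f=M_hf+(f-M_hf)$, whose last term is governed by the differences of $f$. We describe the force $u^p$ in these terms. After normalization it has no limit as a function when $p\to\infty$, but its second means converge uniformly. The limit is a periodic distribution, a finite sum of impulses, and for such forces the equation becomes finite dimensional. The splitting then carries us back to finite $p$.

The mechanism is as follows. The solution is close to the fourth mode $\cos\omega t\,\sin4x$. For large $p$ the force acts only when one of the four crests reaches height $\pm1$, which happens twice in a period. We tune $\omega$ so that only one of these two instants matters. The four remaining impulses can be unequal, because the modes $k\equiv3,5\pmod 8$ respond against the force. Unequal impulses displace the middle node by a periodic function which is positive up to a multiple of $\cos\omega t$. A small shift of the observation point removes that multiple.

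Several other ingredients have known sources. The passage from a large power to an exponential law is familiar from the Lane–Emden equation, see Adimurthi and Grossi [1]. Fixing a nonresonant frequency before solving is standard for periodic solutions, see Bambusi [4]. The proof of Lemma 4.3 is the argument of Crandall and Rabinowitz [7] in finite dimensions.

The sections are arranged as follows.

In §1 we introduce the periodic Green operator and the impulses.

In §2 we prove convergence of the force in the mean, and deduce uniform convergence of the response (Corollary 2.3).

In §3 we find frequencies just above $16$ at which one family of modes is almost resonant, while the modes with $4\nmid k$ behave as they do at $16$ (Proposition 3.4).

In §4 we solve the equations for the impulses and check the sign at the node (Proposition 4.4). The only numerical input is a table of nine values of a sum of three cosines.

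In §5 we prove the main result, Theorem 5.1, and in §6 we draw two consequences. Our exponent $p$ is large and not explicit, and the cubic case is not covered; see §7.

## §1. Notation, Definitions and Preliminaries

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Points of $\mathbb T^2$ are written $(\theta,x)$. A real function or measure on $\mathbb T^2$ is called *symmetric* if it is even in $\theta$ and odd in $x$. The symmetric continuous functions form a Banach space $E$ with the norm $\|\cdot\|_\infty$. A smooth $U\in E$ satisfies $U=U_{xx}=0$ for $x=0,\pi$.

We write $\|\nu\|$ for the total variation of a measure and $\langle\nu,\varphi\rangle=\int_{\mathbb T^2}\varphi\,d\nu$. Integrable functions are regarded as measures. The distance from $y\in\mathbb R$ to $\mathbb Z$ is $d(y)$. The letter $p$ always denotes an odd integer $\ge3$. Logarithms and exponentials of vectors are taken componentwise.

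For $\omega\in[16,17]$ put

$$
\mu=\mu(\omega)=\omega^2-256\in[0,33],\qquad L=\omega^2\partial_\theta^2+\partial_x^4+\mu,\qquad V=\cos\theta\,\sin4x .
$$

Then $LV=0$ and $\langle V,V\rangle=\pi^2$. The eigenvalue of $L$ on $\cos l\theta\,\sin kx$ is

$$
\lambda_{kl}=\lambda_{kl}(\omega)=k^4+\mu-l^2\omega^2,\qquad k\ge1,\ l\in\mathbb Z. \tag{1.1}
$$

Let $I$ be the set of these pairs $(k,l)$ with $(4,\pm1)$ removed. All sums over $(k,l)$ run over subsets of $I$.

**Definition 1.1.** The frequency $\omega$ is *admissible* if $\lambda_{kl}\ne0$ on $I$ and $\sum_Ik^{1/4}|\lambda_{kl}|^{-1}<\infty$.

For admissible $\omega$ define the continuous function

$$
K(\theta,x)=\frac1{2\pi^2}\sum_I\frac{\cos l\theta\,\cos kx}{\lambda_{kl}} .
$$

Comparing Fourier coefficients, we have for every symmetric measure $\nu$

$$
K*\nu\in E,\qquad\langle K*\nu,V\rangle=0,\qquad L(K*\nu)=\nu-\pi^{-2}\langle\nu,V\rangle V. \tag{1.2}
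$$

**Lemma 1.2.** *If $\omega$ is admissible, convolution with $K$ maps $H^s(\mathbb T^2)$ into $H^{s+1/8}(\mathbb T^2)$.*

*Proof.* Admissibility gives $|\lambda_{kl}|\ge c_0k^{1/4}$ with $c_0>0$. If $|l|>k^2$, then (1.1) gives $|\lambda_{kl}|\ge l^2$. Hence $|\lambda_{kl}|\ge c_1(k+|l|)^{1/8}$ on $I$, with $c_1>0$. ¶

The *contact points* are the eight points of

$$
\mathcal Q=\{0,\pi\}\times\{x_1,x_2,x_3,x_4\},\qquad x_j=(2j-1)\pi/8 .
$$

For $q=(\theta_q,x_q)\in\mathcal Q$ let $\bar q=(\theta_q,-x_q)$. The sixteen points $q,\bar q$ are exactly the points where $|V|=1$.

We write $f\in\mathbb R^{\mathcal Q}$ as $(f^0,f^\pi)\in\mathbb R^4\times\mathbb R^4$, according to the value of $\theta_q$. The impulses of strengths $f$ and their response are

$$
\nu_f=\sum_{q\in\mathcal Q}V(q)f_q\,(\delta_q-\delta_{\bar q}),\qquad z_f=-K*\nu_f .
$$

Put $w_{kl}=\big(V(q)\cos l\theta_q\,\sin kx_q\big)_{q\in\mathcal Q}$. Then

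$$
z_f(\theta,x)=-\frac1{\pi^2}\sum_I\frac{w_{kl}\cdot f}{\lambda_{kl}}\cos l\theta\,\sin kx, \tag{1.3}
$$

$$
V(q)z_f(q)=-(\Gamma f)_q,\qquad\text{where}\quad\Gamma=\frac1{\pi^2}\sum_I\frac{w_{kl}\otimes w_{kl}}{\lambda_{kl}} . \tag{1.4}
$$

Besides Schauder's fixed point theorem and the implicit function theorem, we use the following facts without proof.

* The number $\tau(n)$ of divisors of $n\ge1$ satisfies $\tau(n)\le Cn^{1/8}$ [13, Theorem 315].
* $H^s\cap L^\infty$ is an algebra for $s\ge0$ (see [2, Chapter 2]; the torus case follows by localization).
* For $\Omega\notin\mathbb Z$, $0\le\theta\le2\pi$, and $X>0$ not an odd integer, there are the classical expansions

$$
\sum_{l\in\mathbb Z}\frac{\cos l\theta}{\Omega^2-l^2}=\frac{\pi\cos\Omega(\pi-\theta)}{\Omega\sin\pi\Omega}, \tag{1.5}
$$

$$
\sum_{r\ge1\text{ odd}}\frac1{1-r^4/X^4}=\frac{\pi X}8\Big(\tanh\frac{\pi X}2-\tan\frac{\pi X}2\Big). \tag{1.6}
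$$

Formula (1.6) follows from the partial fraction expansions of $\tan$ and $\tanh$.

## §2. Means of the restoring force

In this section $\omega$ is admissible and fixed. For $s\in\mathbb R^2$ and $h>0$ let

$$
\Delta_s\varphi=\varphi(\cdot+s)-\varphi,\qquad M_h\varphi=h^{-2}\int_{[0,h]^2}\varphi(\cdot+s)\,ds .
$$

The second mean $M_h^2$ is convolution with a continuous kernel, so it sends measures to continuous functions. The seminorms $\|M_h^2\nu\|_\infty$ are two-variable versions of those in [3, §8].

**Lemma 2.1.** *For every measure $\nu$ and every $h>0$,*

$$
\|K*\nu\|_\infty\le\|\nu\|\sup_{s\in[0,2h]^2}\|\Delta_sK\|_\infty+4\pi^2\|K\|_\infty\|M_h^2\nu\|_\infty . \tag{2.1}
$$

*Proof.* We have $K*\nu=(K-M_h^2K)*\nu+K*M_h^2\nu$. The function $M_h^2K-K$ is an average of differences $\Delta_sK$ with $s\in[0,2h]^2$. ¶

For $z\in E$ define the normalized force and its limit by

$$
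F_p(z)=\frac{2p}\pi\Big(V+\frac zp\Big)^p,\qquad F_\infty(z)=\nu_f\ \text{ with }\ f_q=e^{V(q)z(q)} . \tag{2.2}
$$

Both are symmetric.

**Proposition 2.2.**

(i) *$\|F_p(z)\|\le Ce^{\|z\|_\infty}$, with $C$ independent of $p$ and $z$.*

(ii) *If $z_p\to z$ in $E$, then $M_h^2F_p(z_p)\to M_h^2F_\infty(z)$ uniformly for each $h>0$.*

*Proof.* From $y\le e^{y-1}$ we get

$$
|F_p(z)|\le\frac{2p}\pi\,e^{\|z\|_\infty}e^{-p(1-|V|)} . \tag{2.3}
$$

The function $1-|V|$ is at least a positive constant times the squared distance to the set $\{|V|=1\}$. Integration gives (i).

For (ii) let $\varphi$ be continuous. By (2.3), only small neighbourhoods of the sixteen points with $|V|=1$ contribute to the limit of $\langle F_p(z_p),\varphi\rangle$. Near such a point $q$, substitute $(\theta,x)=q+p^{-1/2}(s_1,s_2/4)$. The Jacobian is $1/(4p)$, and

$$
V(q)V=\cos(s_1p^{-1/2})\cos(s_2p^{-1/2}).
$$

Since $p$ is odd,

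$$
\Big(V+\frac{z_p}p\Big)^p\longrightarrow V(q)\exp\Big(V(q)z(q)-\frac{s_1^2+s_2^2}2\Big)
$$

pointwise in $s$. A Gaussian majorant is provided by (2.3). So the contribution of $q$ tends to $V(q)e^{V(q)z(q)}\varphi(q)$. Thus

$$\langle F_p(z_p),\varphi\rangle\to\langle F_\infty(z),\varphi\rangle .$$

By (i), this convergence is uniform for $\varphi$ in a compact subset of $C(\mathbb T^2)$. The translates of the kernel of $M_h^2$ form such a set. ¶

**Corollary 2.3.** *$K*F_p(z)\to K*F_\infty(z)$ in $E$, uniformly for $z$ in any compact subset of $E$.*

*Proof.* Let $z_p\to z$, and apply (2.1) to $\nu=F_p(z_p)-F_\infty(z)$. Let first $p\to\infty$, using Proposition 2.2, and then $h\to0$, using the uniform continuity of $K$. This gives $K*F_p(z_p)\to K*F_\infty(z)$.

The same holds along subsequences of the exponents, and $K*F_\infty$ is continuous on $E$. Uniformity on compact sets follows. ¶

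## §3. Choice of the frequency

Two quantities will have to be controlled:

$$
D(\omega)=\sum_{4\nmid k}\ \sum_l\Big|\frac1{\lambda_{kl}(\omega)}-\frac1{\lambda_{kl}(16)}\Big|,\qquad
\beta(\omega)=-\frac1{\pi^2}\sum_{k\equiv4\ (8)}\ \sum_{l\text{ even}}\frac1{\lambda_{kl}(\omega)} . \tag{3.1}
$$

We need $D$ small and $\beta$ large.

Put

$$\Omega_k=(k^4+\mu)^{1/2}/\omega,\qquad R_k(\omega)=\sum_l|\lambda_{kl}|^{-1},$$

so that $\lambda_{kl}=\omega^2(\Omega_k^2-l^2)$. For $k\le4$ the sequence $(1/\lambda_{kl})_l$ depends continuously on $\omega\in[16,17]$ in $\ell^1$. For $k\ge5$ we have $\Omega_k\asymp k^2$, and factoring $\Omega_k^2-l^2$ gives

$$
R_k(\omega)\le Ck^{-2}\big(\log k+d(\Omega_k)^{-1}\big). \tag{3.2}
$$

For $4\nmid k$ we have $d(k^2/16)\ge1/16$. Hence $\sum_{4\nmid k}R_k(16)<\infty$.

**Lemma 3.1.** *For every interval $J\subset[16,17]$ and $k\ge5$,*

$$
\int_JR_k^{2/3}\,d\omega\le C\,(|J|+k^{-2})\,k^{-4/3}\log k . \tag{3.3}
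$$

*Almost every $\omega\in[16,17]$ is admissible.*

*Proof.* Since $\Omega_k^2=1+(k^4-256)\omega^{-2}$, we have $-d\Omega_k/d\omega\asymp k^2$. The periodic function $d(\cdot)^{-2/3}$ is locally integrable, so

$$\int_Jd(\Omega_k)^{-2/3}\,d\omega\le C(|J|+k^{-2}).$$

Together with (3.2) this gives (3.3).

Consequently $\sum_k(k^{1/4}R_k)^{2/3}$ is integrable over $[16,17]$. Wherever this sum is finite, so is $\sum_kk^{1/4}R_k$. ¶

**Lemma 3.2.** *Let $\omega_0\in[16,17)$ be rational and let $I_0=\{(k,l)\in I:k^2\ne|l|\omega_0\}$. Assume $\lambda_{kl}(\omega_0)\ne0$ on $I_0$. Then $\sum_{I_0}|\lambda_{kl}(\omega_0)|^{-1}<\infty$. Moreover, for each $\varepsilon>0$, the set of $\omega\in J_\delta=[\omega_0,\omega_0+\delta]$ with*

$$
\sum_{I_0}\Big|\frac1{\lambda_{kl}(\omega)}-\frac1{\lambda_{kl}(\omega_0)}\Big|>\varepsilon \tag{3.4}
$$

*has measure $o(\delta)$ as $\delta\to0$.*

*Proof.* Let $B$ be the denominator of $\omega_0$, and put $a_{kl}=|k^4-l^2\omega_0^2|$. On $I_0$ we have $\big|k^2-|l|\omega_0\big|\ge1/B$. Hence $a_{kl}\ge(k^2+|l|)/B$. As in (3.2), $\sum_{I_0}a_{kl}^{-1}<\infty$.

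Let $\omega\in J_\delta$, $(k,l)\in I_0$ and $k^2\le1/(2B\delta)$. Then

$$\big|k^2-|l|\omega\big|\ge\tfrac12\big|k^2-|l|\omega_0\big| .$$

This is clear if $|l|\omega_0>k^2$, and otherwise it follows from $|l|\delta\le1/(2B)$. Therefore $|\lambda_{kl}(\omega)|\ge a_{kl}/2-33$. Outside a finite set of pairs, independent of $\delta$, this is at least $a_{kl}/4$.

Taking $\omega=\omega_0$ gives the first assertion. By dominated convergence, the part of (3.4) with $k^2\le1/(2B\delta)$ tends to $0$ uniformly on $J_\delta$.

The remaining part is at most

$$o(1)+\sum_{k^2>1/(2B\delta)}R_k(\omega).$$

The function $y\mapsto y^{2/3}$ is subadditive. By (3.3), the $2/3$-th power of the last sum therefore has integral $o(\delta)$ over $J_\delta$. Chebyshev's inequality finishes the proof. ¶

For integers $P\equiv3\pmod4$, $P\ge19$, let

$$
\omega_P=\frac{16P}{P-1}\in(16,17).\qquad\text{Then}\quad\mu(\omega_P)\le\frac{600}P . \tag{3.5}
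$$

**Lemma 3.3.** $\liminf_{P\to\infty}D(\omega_P)=0$.

*Proof.* Let $N$ be large and $N\le P\le2N$. There are at least $N/5$ such $P$. Throughout the proof $4\nmid k$. At $\omega=\omega_P$, (3.5) gives

$$
\frac{k^2}{\omega_P}=\frac{k^2}{16}-\frac{k^2}{16P},\qquad\Big|\Omega_k-\frac{k^2}{\omega_P}\Big|\le\frac{19}{Pk^2} . \tag{3.6}
$$

*Case $k^2\le N/4$.* Here $|\Omega_k-k^2/16|\le1/32$, so $d(\Omega_k)\ge1/32$. The contribution of each fixed $k$ to $D(\omega_P)$ tends to $0$ as $P\to\infty$, and (3.2) provides a summable majorant. So the total contribution of these $k$ tends to $0$, uniformly in $P$.

*Case $k^2>N/4$.* Let $l$ be an integer nearest to $k^2/\omega_P$, and put

$$n=(P-1)k^2-16Pl .$$

Then $d(k^2/\omega_P)=|n|/(16P)$ and $|n|\le16N$. We have $n\ne0$, because $P-1\equiv2\pmod4$ and $4\nmid k$ imply $16\nmid(P-1)k^2$. By (3.6), $d(\Omega_k)\ge|n|/(32P)$.

Furthermore

$$k^2+n=P(k^2-16l)\ne0 .$$

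So, for given $k$ and $n$, at most $\tau(|k^2+n|)\le Ck^{1/4}$ values of $P$ occur. Summing over $n$, we obtain

$$
\sum_Pd\big(\Omega_k(\omega_P)\big)^{-1}\le CNk^{1/4}\log N .
$$

By (3.2), the average over $P$ of $\sum_{k^2>N/4}R_k(\omega_P)$ is $O(N^{-3/8}\log N)$. The corresponding tail at $\omega=16$ also tends to $0$.

Hence the average of $D(\omega_P)$ over $N\le P\le2N$ tends to $0$. ¶

**Proposition 3.4.** *For every $\varepsilon>0$ there is an admissible $\omega\in(16,16+\varepsilon)$ with $D(\omega)<\varepsilon$ and $\beta(\omega)>1/\varepsilon$.*

*Proof.* By Lemma 3.3, fix $P$ with $\omega_P<16+\varepsilon$ and $D(\omega_P)<\varepsilon/2$. We shall apply Lemma 3.2 with $\omega_0=\omega_P$.

*The pairs outside $I_0$.* The number $(P-1)/2$ is odd and prime to $P$. So $k^2=|l|\omega_P$ holds for some $l$ exactly when $8P\mid k^2$. These pairs are

$$
(k,l)=(k_0r,\pm l_0r^2),\qquad r\ge1,
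$$

where $k_0$ is the least positive integer with $8P\mid k_0^2$, and $l_0=k_0^2/\omega_P$. Since $P$ is odd, $k_0\equiv4\pmod8$ and $l_0$ is even. In particular, $I_0$ contains all pairs with $4\nmid k$.

*The hypothesis of Lemma 3.2.* For $4\nmid k$, we have $\lambda_{kl}(\omega_P)\neq0$ because $D(\omega_P)$ is finite. For $k=4$ we have $\lambda_{4l}=\omega^2(1-l^2)\neq0$ on $I$. Now let $4\mid k$, $k\ge8$ and $(k,l)\in I_0$. Then $\big|k^2-|l|\omega_P\big|\ge16/(P-1)$, so

$$|k^4-l^2\omega_P^2|>1000/P>\mu(\omega_P).$$

Thus $\lambda_{kl}(\omega_P)\ne0$ in this case too.

*The resonant part of $\beta$.* For $\omega>\omega_P$ put

$$
X=X(\omega)=\Big(\frac{\mu(\omega)}{l_0^2(\omega^2-\omega_P^2)}\Big)^{1/4}.
$$

On the pairs outside $I_0$ we have $\lambda_{kl}(\omega)=\mu(\omega)(1-r^4/X^4)$. Those which occur in $\beta$ are the ones with $r$ odd. By (1.6), their contribution to $\pi^2\beta(\omega)$ is

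$$
\frac{\pi X}{4\mu}\Big(\tan\frac{\pi X}2-\tanh\frac{\pi X}2\Big).
$$

This is at least $X/33$ when $X\in(\frac34,1)+2\mathbb Z$.

As $\omega\downarrow\omega_P$, $X$ increases to $\infty$, and $|d\omega/dX|\asymp X^{-5}$. So for all small $\delta$ this condition on $X$ holds on a subset of $J_\delta$ of measure at least $c_0\delta$, with $c_0>0$ independent of $\delta$.

By Lemmas 3.1 and 3.2, for small $\delta$ this subset contains an admissible $\omega$ at which the sum in (3.4) is at most $\varepsilon/2$. For this $\omega$ we have $D(\omega)<\varepsilon$ and

$$
\pi^2\beta(\omega)\ge\frac{X(\omega)}{33}-\sum_{I_0}|\lambda_{kl}(\omega_P)|^{-1}-\frac\varepsilon2 .
$$

The right side tends to $\infty$ as $\delta\to0$. ¶

## §4. The contact equations

For $n=0,1,2,3$ let $e_n=(\cos nx_j)_{j=1}^4$. These vectors are orthogonal, with $e_0=(1,1,1,1)$ and $|e_n|^2=2$ for $n\ge1$. Put $\mathbf 1=(e_0,e_0)$ and $\mathbf e=(e_0,-e_0)$.

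**Definition 4.1.** Let $\omega$ be admissible, and define

$$
\Psi(f,c)=\big(\log f+\Gamma f-c\mathbf 1,\ e_1\cdot f^0\big),\qquad(f,c)\in(0,\infty)^{8}\times\mathbb R .
$$

The pair $(f,c)$ is a *regular contact state* if $\log f+\Gamma f=c\mathbf 1$ and the derivative of $\Psi$ at $(f,c)$ is invertible.

By (1.4) and (2.2), the equation in this definition says that $\nu_f=e^cF_\infty(z_f)$. In other words, the impulses agree with the force produced by their own response.

We first compute $\Gamma$. Let $v_k=(\sin4x_j\,\sin kx_j)_j$. Since $\cos4x_j=0$, we have $v_k=(\cos(k-4)x_j)_j$. Thus

$$
v_k=(-1)^ie_n\ \text{ if }k=8i+4\pm n,\ 0\le n\le3;\qquad v_k=0\ \text{ if }8\mid k. \tag{4.1}
$$

Also $w_{kl}=\big(v_k,-(-1)^lv_k\big)$. For $k\equiv4\pmod8$ this is $\pm\mathbf 1$ if $l$ is odd, and $\pm\mathbf e$ if $l$ is even. Therefore

$$
\Gamma=H_\omega+\alpha\,\mathbf 1\otimes\mathbf 1-\beta\,\mathbf e\otimes\mathbf e . \tag{4.2}
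$$

Here $H_\omega$ is the part of the sum (1.4) with $4\nmid k$, $\beta$ is given by (3.1), and $\alpha$ is a real number which we need not estimate.

Next put $T_\omega f(\theta)=z_f(\theta,\pi/2)$. By (1.3), only odd $k$ occur in $T_\omega$. So the series for $H_\omega$ and $T_\omega$ make sense also at $\omega=16$, and

$$
\|H_\omega-H_{16}\|+\|T_\omega-T_{16}\|\le C\,D(\omega), \tag{4.3}
$$

where $T_\omega$ is regarded as a linear map $\mathbb R^8\to C(\mathbb T)$. Let $G$ be the $4\times4$ block defined by $Gy=(H_{16}(y,0))^0$.

**Lemma 4.2.**

(i) *$Ge_0=0$, and $Ge_n=g_ne_n$ for $n=1,2,3$, where $g_1<0$, $g_2>0$ and $g_3>0$.*

(ii) *$T_{16}(e_0,0)=0$, and there is $\xi_1\in\mathbb R$ such that $T_{16}(e_1,0)(\theta)+\xi_1\cos\theta>0$ for all $\theta$.*

*Proof.* Put $s=\pi-\theta\in[-\pi,\pi]$. For $4\nmid k$, (1.5) gives

$$
\gamma_k(\theta):=\sum_l\frac{\cos l\theta}{k^4-256\,l^2}=\frac\pi{16k^2}\cdot\frac{\cos(k^2s/16)}{\sin(\pi k^2/16)} . \tag{4.4}
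$$

(i) By (4.1), $Ge_0=0$, and $Ge_n=g_ne_n$ with

$$
g_n=\frac2{\pi^2}\sum_{k\equiv4\pm n\ (8)}\gamma_k(0)=\frac1{8\pi}\sum_{k\equiv4\pm n\ (8)}\frac{\cot(\pi k^2/16)}{k^2}.
$$

For $n=1,2,3$ these $k$ satisfy $k^2\equiv9,4,1\pmod{16}$, respectively. The cotangents are therefore $\cot\frac{9\pi}{16}<0$, $\cot\frac\pi4>0$ and $\cot\frac\pi{16}>0$.

(ii) For odd $k$ the vector $v_k$ is orthogonal to $e_0$, which gives the first assertion. By (1.3) and (4.1),

$$
T_{16}(e_1,0)=-\frac2{\pi^2}\sum_{k=8i+4\pm1}(-1)^i\sin\frac{k\pi}2\;\gamma_k .
$$

For all these $k$ we have $|\sin(\pi k^2/16)|=\sin\frac{9\pi}{16}$. The sine is positive for $k=3$ and negative for $k=5$. With $\kappa=(8\pi\sin\frac{9\pi}{16})^{-1}$, formula (4.4) therefore gives

$$
\kappa^{-1}T_{16}(e_1,0)\ \ge\ \frac19\cos\frac{9s}{16}+\frac1{25}\cos\frac{25s}{16}-\sum_{i\ge1}\Big(\frac1{(8i+3)^2}+\frac1{(8i+5)^2}\Big).
$$

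By convexity, the last sum is at most the corresponding integral over $i\ge\frac12$. That integral is $\frac1{56}+\frac1{72}<0.032$.

Consider now the even function

$$
\Phi(s)=\frac19\cos\frac{9s}{16}+\frac1{25}\cos\frac{25s}{16}-0.09\cos s .
$$

Its values at $s=j\pi/8$, rounded down, are as follows.

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $\Phi$ | .0611 | .0579 | .0502 | .0424 | .0395 | .0445 | .0563 | .0696 | .0761 |

We have $|\Phi''|\le\frac{34}{256}+0.09<0.223$. So $\Phi$ differs from its linear interpolant on this grid by at most $\frac18(\frac\pi8)^2\cdot0.223<0.0044$. Hence $\Phi>0.035$ on $[-\pi,\pi]$.

Since $\cos\theta=-\cos s$, we conclude that

$$T_{16}(e_1,0)+0.09\,\kappa\cos\theta>0.003\,\kappa . \qquad ¶$$

**Lemma 4.3.** *For all small $a>0$ the system*

$$
\log y+Gy-be_0=0,\qquad e_1\cdot y-a=0 \tag{4.5}
$$

*has a solution $(y,b)\in(0,\infty)^4\times\mathbb R$ with invertible Jacobian, of the form $y=\rho(a)e_0+\frac a2e_1+O(a^2)$.*

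*Proof.* The second equation means that

$$y=\rho e_0+aw,\qquad w=\tfrac12e_1+w_2e_2+w_3e_3 .$$

The $e_0$-component of the first equation determines $b$. Let $\Pi$ be the orthogonal projection onto $e_0^\perp$. After division by $a$, the other three components read

$$
a^{-1}\,\Pi\log(e_0+aw/\rho)+Gw=0 .
$$

For $\rho>0$ the left side extends smoothly to $a=0$. There its coordinates with respect to $e_1,e_2,e_3$ are

$$
\tfrac12(\rho^{-1}+g_1),\qquad(\rho^{-1}+g_2)w_2,\qquad(\rho^{-1}+g_3)w_3 .
$$

They vanish at $\rho=-1/g_1>0$, $w_2=w_3=0$. By Lemma 4.2(i), the Jacobian in $(\rho,w_2,w_3)$ at this point is diagonal and invertible.

The implicit function theorem gives solutions with $w_2,w_3=O(a)$ and with invertible Jacobian. For fixed $a\ne0$ we have only changed coordinates and eliminated two variables. So the Jacobian of (4.5) is invertible too. ¶

**Proposition 4.4.** *There are $\varepsilon_0>0$ and $\xi\in\mathbb R$ with the following property. If $\omega$ is admissible, $D(\omega)<\varepsilon_0$ and $\beta(\omega)>1/\varepsilon_0$, then there is a regular contact state $(f,c)$ with*

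$$
z_f(\theta,\pi/2)+\xi\cos\theta>0\qquad\text{for all }\theta. \tag{4.6}
$$

*Proof.* By Lemmas 4.2(ii) and 4.3, we can fix a small $a>0$ and a solution $(y,b_0)$ of (4.5) such that, with $\xi=a\xi_1/2$,

$$
T_{16}(y,0)(\theta)+\xi\cos\theta>0\qquad\text{for all }\theta. \tag{4.7}
$$

In the equation $\Psi(f,c)=(0,a)$, replace the unknown $c$ by

$$b=c-\alpha\,\mathbf 1\cdot f+\beta\,\mathbf e\cdot f .$$

This is an invertible linear change of the variables $(f,c)$. By (4.2) the equation becomes

$$
\begin{aligned}
&\log f^0+(H_\omega f)^0-be_0=0,\\
&f^\pi-\exp\big[(b-2\beta\,\mathbf e\cdot f)e_0-(H_\omega f)^\pi\big]=0,\\
&e_1\cdot f^0-a=0 .
\end{aligned} \tag{4.8}
$$

We have exponentiated the second group of equations. At a solution this multiplies four rows of the Jacobian by positive numbers.

Fix a small closed ball about $(f^0,f^\pi,b)=(y,0,b_0)$ on which $f^0>0$ and $\mathbf e\cdot f$ has a positive lower bound. Let $D(\omega)\to0$ and $\beta\to\infty$. The exponential term and its first derivatives then tend to $0$ uniformly on the ball. By (4.3), the left side of (4.8) converges in $C^1$ to

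$$
\big(\log f^0+(H_{16}f)^0-be_0,\quad f^\pi,\quad e_1\cdot f^0-a\big).
$$

This map vanishes at $(y,0,b_0)$. Its Jacobian there is block triangular, and it is invertible by Lemma 4.3.

A zero with invertible Jacobian persists under $C^1$-small perturbations. So for small $\varepsilon_0$, (4.8) has a solution with invertible Jacobian as close to $(y,0,b_0)$ as we wish. The second line of (4.8) gives $f^\pi>0$. Thus we have a regular contact state.

Finally, (4.6) follows from (4.7) and (4.3) when $\varepsilon_0$ is small enough. ¶

## §5. Periodic solutions of constant sign at a point

**Theorem 5.1.** *Let $\eta>0$. There are $\omega>16$ and $p_0$ with the following property. For every odd $p\ge p_0$ there exist $m\in(0,\eta)$, $x_0\in(0,\pi)$, and $u\in C^\infty(\mathbb R\times[0,\pi])$ of period $2\pi/\omega$ in $t$, such that*

$$
u_{tt}+u_{xxxx}+mu+u^p=0,\qquad u=u_{xx}=0\ \text{ for }x=0,\pi,
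$$

*and*

$$
u(t,x_0)>0\qquad\text{for all }t\in\mathbb R .
$$

*As $p\to\infty$, we have $x_0\to\pi/2$ and $u\to\cos\omega t\,\sin4x$ uniformly.*

*Proof.* By Propositions 3.4 and 4.4, fix an admissible $\omega$ with $0<\mu(\omega)<\eta$, together with a regular contact state $(f^*,c^*)$ satisfying (4.6). Write $\Psi(f^*,c^*)=(0,a)$. From now on only $p$ varies.

*Step 1: the fixed point map.* The map $\Psi$ is a diffeomorphism near $(f^*,c^*)$. Hence there is $\varepsilon>0$ such that, for $r\in E$ with $\|r\|_\infty\le\varepsilon$, we can define

$$
(f,c)=\Psi^{-1}\big((V(q)r(q))_{q\in\mathcal Q},\,a\big),\qquad z=z_f+r .
$$

These depend continuously on $r$ and stay bounded. For $r=0$ they are $(f^*,c^*)$ and $z_{f^*}$.

By (1.4) and the definition of $\Psi$,

$$V(q)z(q)=-(\Gamma f)_q+V(q)r(q)=\log f_q-c .$$

Therefore

$$
e^cF_\infty(z)=\nu_f . \tag{5.1}
$$

Put

$$
\sigma=\pi^{-2}e^c\langle F_p(z),V\rangle,\qquad
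S_p(r)=K*\Big(\frac\sigma p\,z-e^c\big(F_p(z)-F_\infty(z)\big)\Big).
$$

The map $S_p$ is continuous with values in $E$. By Proposition 2.2(i), $\sigma$ is bounded, and the measure in the large bracket has total variation at most some $R$. Both bounds are independent of $p$ and $r$. Consequently

$$\|\Delta_sS_p(r)\|_\infty\le R\,\|\Delta_sK\|_\infty\qquad\text{for all }s .$$

*Step 2: existence of a fixed point.* Let

$$
\mathcal C=\{r\in E:\ \|r\|_\infty\le\varepsilon,\ \ \|\Delta_sr\|_\infty\le R\|\Delta_sK\|_\infty\text{ for all }s\}.
$$

This set is nonempty and convex, and it is compact by the Arzelà–Ascoli theorem. As $r$ runs through $\mathcal C$, the function $z$ runs through a compact subset of $E$. So Corollary 2.3 gives

$$\sup_{r\in\mathcal C}\|S_p(r)\|_\infty\to0 .$$

For large $p$, then, $S_p$ maps $\mathcal C$ into itself. By Schauder's theorem it has a fixed point $r_p$, and $r_p\to0$.

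Denote the corresponding quantities by $z_p,c_p,\sigma_p$. Then $z_p\to z_{f^*}$ uniformly, $c_p\to c^*$, and $\sigma_p$ is bounded.

*Step 3: the differential equation.* By (5.1) we have $z_f=-e^cK*F_\infty(z)$. So the fixed point equation is

$$
z_p=K*\Big(\frac{\sigma_p}p\,z_p-e^{c_p}F_p(z_p)\Big). \tag{5.2}
$$

The bracket is a polynomial in $z_p$ with smooth coefficients. Start from $z_p\in L^2\cap L^\infty$, and apply Lemma 1.2 and the algebra property repeatedly. This gives $z_p\in C^\infty(\mathbb T^2)$.

By (1.2), $\langle z_p,V\rangle=0$. Using (1.2) again, and the definition of $\sigma_p$,

$$
Lz_p=\frac{\sigma_p}p\,z_p-e^{c_p}F_p(z_p)+\sigma_pV .
$$

Since $LV=0$, the function $U=V+z_p/p$ satisfies

$$
LU=\frac{\sigma_p}p\,U-\frac{2e^{c_p}}\pi\,U^p .
$$

Now put

$$
A=\Big(\frac{2e^{c_p}}\pi\Big)^{1/(p-1)},\qquad m=\mu(\omega)-\frac{\sigma_p}p,\qquad u(t,x)=A\,U(\omega t,x). \tag{5.3}
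$$

Then $u_{tt}+u_{xxxx}+mu+u^p=0$. The boundary conditions hold because $U$ is smooth and symmetric. For large $p$ we have $m\in(0,\eta)$. Also $A\to1$ and $U\to V$ uniformly.

*Step 4: the sign.* Let $x_0=\frac\pi2+\frac\xi{4p}$, with $\xi$ as in (4.6). Then

$$
p\,U(\theta,x_0)=p\sin\frac\xi p\,\cos\theta+z_p(\theta,x_0)\ \longrightarrow\ \xi\cos\theta+z_{f^*}(\theta,\pi/2),
$$

uniformly in $\theta$. By (4.6) the limit has a positive minimum on $\mathbb T$. So $u(\cdot,x_0)>0$ on $\mathbb R$ for all large $p$. ¶

## §6. Applications

The length of the beam plays no role. In particular, the next statement covers the interval $(0,1)$ used in [10].

**Corollary 6.1.** *For every $\ell>0$ there are an odd polynomial $g$ with $g'>0$, an open interval $J\subset(0,\ell)$, and a smooth time-periodic solution of the hinged equation $u_{tt}+u_{xxxx}+g(u)=0$ on $\mathbb R\times(0,\ell)$, such that $\inf_{\mathbb R\times J}u>0$.*

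*Proof.* Let $u$ be as in Theorem 5.1, and let $\varrho=\pi/\ell$. The function $\varrho^{4/(p-1)}u(\varrho^2t,\varrho x)$ solves the equation with $g(v)=\varrho^4mv+v^p$. By continuity and periodicity, it has a positive lower bound on a strip around $\mathbb R\times\{x_0/\varrho\}$. ¶

For the linear beam with a nonnegative potential depending only on $x$, the displacement at each point has a zero in every closed time interval of length $\pi\ell^2/3$ [9]. This breaks down for time dependent potentials, however small they are in the mean.

**Corollary 6.2.** *Let $\eta>0$ and $1\le r<\infty$. There is a smooth function $W(t,x)>0$, periodic in $t$ and with $L^r$-norm less than $\eta$ over one period, such that the hinged equation*

$$v_{tt}+v_{xxxx}+Wv=0\qquad\text{on }\mathbb R\times(0,\pi)$$

*has a smooth periodic solution which is positive on a strip $\mathbb R\times J$, with $J$ an open interval.*

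*Proof.* Take $v=u$ and $W=m+u^{p-1}$ from Theorem 5.1. The number $m$ can be made as small as we wish. By (5.3),

$$
0\le u^{p-1}\le C\,(|V|+C/p)^{p-1}.
$$

The right side is bounded uniformly in $p$, and it tends to $0$ wherever $|V|<1$. Dominated convergence gives the result for large $p$. ¶

## §7. Open questions

1. Does the conclusion of Theorem 5.1 hold for $g(u)=u^3$, or for some pure power? Our proof needs $m>0$, since $\omega$ is fixed above $16$ before $p$ tends to infinity.

2. What is the least odd $p$ for which $g(u)=mu+u^p$ admits such a solution for some $m>0$?

3. For a fixed smooth $g$, is there an oscillation length common to all solutions of sufficiently small energy?

4. Can a solution which is positive at a point for all times be linearly stable?

5. Are there such solutions for clamped beams, or for plates?
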